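\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,stmaryrd,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\COMP}{\operatorname{COMP}}
\newcommand{\LGR}{\operatorname{LGR}}
\newcommand{\hboxtr}{\boxbslash}

\begin{document}

\title[Compatibility conditions and tensor products of twisted modules]{Compatibility Conditions and Tensor Products of Twisted Modules: A One-Variable Proof}
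\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Huang characterized the contragredient of the $P(z)$-tensor product of two twisted modules for a vertex operator algebra by a compatibility condition and a local grading-restriction condition. We give a short proof of their theorem. The twisting automorphisms need not commute, have finite order or act semisimply. We show that, once the poles on the diagonals are cleared, the correlation functions involved are finite sums of products of functions of one variable. The theorem then follows by comparing expansions in one variable at a time. The proof also shows that the one-variable case of the compatibility condition is enough.
\end{abstract}

\subjclass[2020]{17B69; 18M15; 81T40}
\maketitle

\section{Introduction}

Huang and Lepowsky constructed the tensor product of two modules for a vertex operator algebra $V$ as the contragredient of a space of linear functionals. In \cite{HL}, and in \cite{HLZ4} for logarithmic modules, this space is described by a compatibility condition and a local grading-restriction condition. These conditions recognize that a functional comes from an intertwining operator before the target of the operator is known, which is what the proof of associativity requires.

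Orbifold conformal field theory calls for the same description for twisted modules. For automorphisms that need not commute, twisted intertwining operators were introduced by Huang \cite{H2}, and in greater generality by Du and Huang \cite{DH}. They are defined by analytic properties instead of a Jacobi identity. Du and Huang found analytic versions of the two conditions, defining spaces $\COMP$ and $\LGR$ of functionals, and proved the following result \cite[Theorem~5.10]{DH}. The terms are recalled in Sections~\ref{sec2} and~\ref{sec3}.

\begin{thm}\label{main}
Let $g_1$, $g_2$ be automorphisms of $V$, let $W_1$, $W_2$ be $g_1$-, $g_2$-twisted modules, and let $z\in\C^\times$.
\begin{enumerate}[label=$(\arabic*)$]
\item For $\lambda\in\COMP\cap\LGR$, the space $W_\lambda$ with the vertex operator map $Y_{P(z)}$ is a grading-restricted $(g_1g_2)^{-1}$-twisted module.
\item Let $W_1$, $W_2$ belong to a category $\cC$ satisfying Assumption~{\rm\ref{assum}}. Suppose that each such $W_\lambda$ is a submodule of a $(g_1g_2)^{-1}$-twisted module in $\COMP$ whose contragredient is in $\cC$. Then
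\[
W_1\hboxtr_{P(z)}W_2=\COMP\cap\LGR .
\]
\end{enumerate}
\end{thm}

The proof in \cite{DH} moves functions of many variables from one region to another and rearranges an iterated series at each step. This is done separately for the invariance of two spaces of functionals, for commutativity and for associativity.

In the present paper we replace this analysis by linear algebra. Take a correlation series, clear its poles on the diagonals, and extract a coefficient in all variables but one. The result is a function with prescribed monodromy and bounded growth at $0$, $z$ and $\infty$. Such functions form a finite-dimensional space $S$. Since this holds for each of the $l$ variables, the whole series lies in $S^{\otimes l}$ (Proposition~\ref{sep}). Its convergence, continuation and regularity are then those of functions of one variable, and the module axioms pass from $0$ to $\infty$ by the identity theorem.

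We use no result of \cite{DH}, and we prove both inclusions in part (2). We also obtain two further facts. In the presence of the grading restriction, the compatibility condition follows from its one-variable case. For a grading-restricted target, the axiom on products of several vertex operators in the definition of a twisted intertwining operator follows from the other axioms.

Several ingredients come from earlier work. The action on functionals by continuation from $0$ to $\infty$ is that of \cite{DH}. Its untwisted form, with rational functions and their expansions, appears in Li's regular representations \cite{Li}, and Gui and Zhang \cite{GZ} obtain such actions by propagating conformal blocks. Proposition~\ref{sep} is a twisted analogue of the rationality of products in \cite{FHL}. The finite-dimensionality of $S$ is a case of the classical finiteness of spaces of sections, for a flat bundle extended over the punctures as in \cite{De}. For finite groups, branched covers are used by Frenkel and Szczesny \cite{FS}, by Du \cite{Du} to derive a Jacobi-type identity, and by Xu \cite{Xu} to construct $G$-crossed categories for strongly rational $V$. For commuting automorphisms, Tan \cite{Tan} obtains a Jacobi identity. We do not know of an earlier proof of Theorem~\ref{main} in its generality other than that of \cite{DH}.

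Remark~\ref{conv} fixes two conventions of \cite{DH} that need interpretation. The statement in \cite{DH} also names, in parentheses, two categories for which the hypothesis of part (2) is said to hold. We verify this for modules without group actions, and for modules with actions of a finite group. For modules with actions of an infinite group, \cite{DH} gives no argument, and here it remains a hypothesis (Remark~\ref{cats}).

The paper has three further sections. Section~\ref{sec2} contains the definitions. In Section~\ref{sec3} we separate the variables in the correlation functions. In Section~\ref{sec4} we deduce Theorem~\ref{main}. The finiteness of $S$ is proved in the appendix.

\section{Twisted modules and twisted intertwining operators}\label{sec2}

We put $\log z=\log|z|+\mathrm{i}\arg z$ with $0\le\arg z<2\pi$. A \emph{formal series} is an expression $\sum_{r\in\C}p_r(\log x)x^r$ with polynomials $p_r$. Its \emph{exponents} are the $r$ with $p_r\ne0$. Substituting $e^sx$ for $x$ means replacing $x^r$ by $e^{rs}x^r$ and $\log x$ by $\log x+s$.

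A graded space $W=\coprod_{n\in\C}W_{[n]}$ is \emph{lower bounded} if the real parts of its weights are bounded below. It is \emph{grading restricted} if, moreover, each $W_{[n]}$ is finite dimensional. We write $W'$ for the graded dual and $\overline W$ for $\prod_nW_{[n]}$.

The letter $E$ always denotes a space $\coprod_{n\le N}V_{(n)}$. It is finite dimensional and stable under all automorphisms of $V$. For each $E$ we fix an even $M>0$ such that $x^MY_V(u,x)v\in V[[x]]$ for all $u,v\in E$.

\begin{defn}[\cite{H1,DH}]
A \emph{$g$-twisted module} is a lower-bounded graded space $W$ with formal series $Y(u,x)w$, bilinear in $u\in V$ and $w\in W$ and with coefficients in $W$, such that:
\begin{enumerate}[label=$(\arabic*)$]
\item $Y(\mathbf1,x)=1$, $Y(L(-1)u,x)=\frac{d}{dx}Y(u,x)$, and $W_{[n]}$ is the generalized eigenspace of $L(0)$ with eigenvalue $n$.
\item \emph{Equivariance}: $Y(u,e^{2\pi\mathrm i}x)=Y(g^{-1}u,x)$.
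\item \emph{Duality}: for $w'\in W'$, the series
\[
\langle w',Y(u,z_1)Y(v,z_2)w\rangle,\quad
\langle w',Y(v,z_2)Y(u,z_1)w\rangle,\quad
\langle w',Y(Y_V(u,z_1-z_2)v,z_2)w\rangle
\]
converge absolutely for $|z_1|>|z_2|>0$, $|z_2|>|z_1|>0$ and $|z_2|>|z_1-z_2|>0$, respectively. Their sums equal one function $R/(z_1-z_2)^m$, the third sum doing so where $|\arg z_1-\arg z_2|<\pi/2$. Here $m\in\Z_+$ and $R$ is a finite linear combination of terms $z_1^{r_1}z_2^{r_2}(\log z_1)^{k_1}(\log z_2)^{k_2}$.
\end{enumerate}
\end{defn}

We use two standard facts (see \cite{HY,H2}). First, for homogeneous $u$,
\begin{equation}\label{comm}
[L(-1),Y(u,x)]=\tfrac{d}{dx}Y(u,x),\qquad [L(0),Y(u,x)]=\bigl(x\tfrac{d}{dx}+\wt u\bigr)Y(u,x).
\end{equation}
Second, $W'$ is a $g^{-1}$-twisted module, the \emph{contragredient}, on which $u$ acts by the transpose of $Y(e^{xL(1)}(-x^{-2})^{L(0)}u,x^{-1})$.

Choose a weight-preserving operator $A$ on $E$ with $e^{2\pi\mathrm iA}=g|_E$. Equivariance says that
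\begin{equation}\label{frame}
Y(x^Au,x)\ \text{ involves only integral powers of $x$ and no logarithms}\qquad(u\in E).
\end{equation}
Hence the exponents of $Y(u,x)$, $u\in E$, lie in finitely many cosets of $\Z$, and the degree in $\log x$ is bounded.

The following formal version of duality is known (cf.\ \cite{B,HY}).

\begin{lem}\label{formal}
Let $W$ be a lower-bounded graded space. Let $Y$ be equivariant, and suppose that the coefficient of $x^r(\log x)^k$ in $Y(u,x)$ has weight $\wt u+r$. Then duality holds if and only if, for every $E$ and all $u,v\in E$, the series $Q=(x_1-x_2)^MY(u,x_1)Y(v,x_2)$ satisfies
\begin{gather}
Q=(x_1-x_2)^MY(v,x_2)Y(u,x_1),\label{loc}\\
\tfrac1{k!}\,\partial_{x_1}^kQ\big|_{x_1=x_2}=Y(u_{M-1-k}v,x_2)\qquad(k\ge0).\label{prod}
\end{gather}
\end{lem}

\begin{proof}
Assume duality. When $u$, $v$ are replaced by $z_1^Au$, $z_2^Av$, the function $R/(z_1-z_2)^m$ becomes rational by \eqref{frame}. The third series shows that its pole along $z_1=z_2$ has order at most $M$. Undoing the substitution, we may take $m=M$. Then $R$ is the matrix coefficient of both sides of \eqref{loc}, and \eqref{prod} is its Taylor expansion at $x_1=x_2$.

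Conversely, \eqref{loc} bounds the exponents of $Qw$ from below in both variables. In a matrix coefficient between homogeneous vectors their sum is fixed, so the matrix coefficient is a finite sum $R$. By \eqref{loc} and \eqref{prod}, the three series are the three convergent expansions of $R/(z_1-z_2)^M$.
\end{proof}

Consider a multivalued analytic function of $l$ variables. We say that it \emph{has regular singularities} if the following holds whenever it is analytic on a product of small punctured discs centered at points of $\C\cup\{\infty\}$. In local coordinates $x_1,\dots,x_l$ at the centers, each branch is a finite sum of convergent power series multiplied by monomials $\prod_ix_i^{r_i}(\log x_i)^{k_i}$, taken from a finite set independent of the branch. This is the regularity of component-isolated singularities in \cite{DH}.

Let $\cM^k\subset(\C^\times)^k$ be the set of points with distinct coordinates. Let $\cM^2_0$ be the simply connected region obtained by cutting $\cM^2$ where $z_1$, $z_2$ or $z_1-z_2$ is positive, with the cuts attached to their upper sides.

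\begin{defn}[\cite{DH}]\label{io}
Let $W_1$, $W_2$, $U$ be $g_1$-, $g_2$-, $g_1g_2$-twisted modules. A \emph{twisted intertwining operator} of type $\binom{U}{W_1W_2}$ consists of formal series $\Y(w_1,x)w_2$, bilinear in $w_1$, $w_2$ and with coefficients in $U$, such that the following hold for all $\mu\in U'$.
\begin{enumerate}[label=$(\arabic*)$]
\item The exponents of $\Y(w_1,x)w_2$ in each coset of $\Z$ are bounded below.
\item \emph{Duality}: the series
\[
\langle\mu,Y(u,z_1)\Y(w_1,z_2)w_2\rangle,\quad
\langle\mu,\Y(w_1,z_2)Y(u,z_1)w_2\rangle,\quad
\langle\mu,\Y(Y(u,z_1-z_2)w_1,z_2)w_2\rangle
\]
converge absolutely for $|z_1|>|z_2|>0$, $|z_2|>|z_1|>0$ and $|z_2|>|z_1-z_2|>0$, respectively. There is a multivalued analytic function on $\cM^2$ whose preferred branch $f^e$ on $\cM_0^2$ equals their sums where, respectively,
\[
|\arg(z_1-z_2)-\arg z_1|<\tfrac\pi2,\quad
|\arg(z_1-z_2)-\arg z_2+\pi|<\tfrac\pi2,\quad
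|\arg z_1-\arg z_2|<\tfrac\pi2 .
\]
\item For $l\ge2$, the series $\langle\mu,Y(u_1,z_1)\cdots Y(u_l,z_l)\Y(w_1,z_{l+1})w_2\rangle$ converges absolutely for $|z_1|>\dots>|z_{l+1}|>0$ and extends to a multivalued analytic function on $\cM^{l+1}$. For fixed $z_{l+1}$, its product with $\prod_{i<j\le l}(z_i-z_j)^{M_{ij}}$ has regular singularities whenever $x^{M_{ij}}Y_V(u_i,x)u_j\in V[[x]]$.
\item $\frac{d}{dx}\Y(w_1,x)=\Y(L(-1)w_1,x)$.
\end{enumerate}
The map $I=\Y(\cdot,z)\cdot\colon W_1\otimes W_2\to\overline U$ is called a \emph{twisted $P(z)$-intertwining map}. For $\mu\in U'$ we put $\lambda_{I,\mu}=\mu\circ I\in(W_1\otimes W_2)^*$.
\end{defn}

As in the untwisted case \cite{HLZ2}, duality for $u=\omega$ and the residue theorem give the $L(0)$-commutator formula. Together with (4), it integrates to
\begin{equation}\label{conj}
e^{sL(0)}\Y(w_1,x)e^{-sL(0)}=\Y(e^{sL(0)}w_1,e^sx).
\end{equation}
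By \eqref{comm}, the same formula holds for the vertex operators of a twisted module.

\begin{rema}\label{conv}
(a) Our notion of lower boundedness is the one in the local grading-restriction condition of \cite{DH}. The definition of a module in \cite{DH} asks for a bound only along each line $n+\R$. By \eqref{frame}, our proofs work with either notion, provided that the same one is used in both places.

(b) As in \cite{HLZ2}, the degree of $\Y(w_1,x)w_2$ in $\log x$ is finite for each exponent, and we impose no uniform bound. The notation of \cite{DH} suggests such a bound. However, the operators constructed there, like ours, are defined by formula \eqref{scale} below, which does not supply one in general. If $g_1g_2$ is semisimple, the nilpotent part of $L(0)$ commutes with the vertex operators on $W_\lambda$ and so is nilpotent on all of $W_\lambda$. The bound is then uniform for the operator attached to $W_\lambda$.
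\end{rema}

Let $G$ be a group of automorphisms of $V$. Let $\cC$ be a category of $g$-twisted modules for $g\in G$, which may be equipped with $G$-actions. No condition involving these actions is imposed on intertwining operators or morphisms. For $W_1$, $W_2$ in $\cC$, the space $W_1\hboxtr_{P(z)}W_2$ is the span of all $\lambda_{I,\mu}$ with $U$ in $\cC$, and $V$ acts on it through $\mu$.

\begin{assum}[{\cite[Assumption~4.4]{DH}}]\label{assum}
For $W_1$, $W_2$ in $\cC$, the contragredient of $W_1\hboxtr_{P(z)}W_2$ is in $\cC$. Every object of $\cC$ is isomorphic to its double contragredient.
\end{assum}

An infinite-dimensional vector space is never isomorphic to its double dual. So the objects of $\cC$ are grading restricted.

\section{The compatibility and grading-restriction conditions}\label{sec3}

Fix $z\in\C^\times$ and $g_1$-, $g_2$-twisted modules $W_1$, $W_2$. On $T=W_1\otimes W_2$ we have the operators
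\begin{gather*}
Y_0(u,x)=1\otimes Y(u,x),\qquad Y_z(u,x)=Y(u,x)\otimes1,\\
L=(L(0)+zL(-1))\otimes1+1\otimes L(0).
\end{gather*}
The operators $Y_0$ commute with the operators $Y_z$. We write operators on $T^*$ on the right. A functional has \emph{weight} $n$ if it is a generalized eigenvector of $\lambda\mapsto\lambda L$ with eigenvalue $n$. This operator is $L'_{P(z)}(0)$ in \cite{DH}.

Let $X=\C\setminus\{0,z\}$, and let $H$ be the half-plane $\Im(t/z)<0$. On $H$ we take the logarithms of $t$ and $t-z$ with imaginary parts in $(\arg z-\pi,\arg z)$. A multivalued function on $X$ is specified by its branch on $H$. We use the punctured discs
\[
D_0=\{0<|t|<|z|\},\qquad D_z=\{0<|t-z|<|z|\},\qquad D_\infty=\{|t|>|z|\},
\]
with the variables $x=t$, $x=t-z$ and $x=t$, respectively.

\medskip\noindent\textbf{$P(z)$-compatibility condition.}
For all $l$, all $u_1,\dots,u_l\in V$ and all $w\in T$, there is a multivalued analytic function $f_l$ of distinct points $t_1,\dots,t_l\in X$, with a chosen branch on $H^l$, such that:
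\begin{enumerate}[label=(\alph*)]
\item For some $M_{ij}\in\Z_+$, the function $\prod_{i<j}(t_i-t_j)^{M_{ij}}f_l$ extends to a multivalued analytic function on $X^l$ with regular singularities.
\item The series $\langle\lambda,Y_z(u_1,t_1-z)w\rangle$ converges absolutely on $D_z$, with sum $f_1$ on $H\cap D_z$.
\item The series $\langle\lambda,Y_0(u_1,t_1)\cdots Y_0(u_l,t_l)w\rangle$ converges absolutely for $|z|>|t_1|>\dots>|t_l|>0$, with sum $f_l$ when all $t_i\in H$.
\end{enumerate}
The functionals $\lambda\in T^*$ satisfying this condition form the space $\COMP$.

\begin{rema}
This is the condition of \cite{DH}, where the branch $f_l^e$ is specified by cutting along $\R_+$ and $z+\R_+$. If $\arg z\ge\pi$, then $H$ avoids these cuts, our logarithms are the standard ones, and our branch is $f_l^e$. If $\arg z<\pi$, our branch is reached from $f_l^e$ by moving each variable clockwise along a large circle from the negative axis into $H$. It has the same expansions as $f_l^e$ at $\infty$ and at $z$. On its way to $0$, each variable crosses the cut $z+\R_+$ clockwise around $z$. This gives the branch indexed by $b_{z_1,z}^{-1}\cdots b_{z_l,z}^{-1}$, which is the one prescribed in \cite{DH} near $0$ for these $z$.
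\end{rema}

Let $\cO$ be the ring of multivalued analytic functions on $X$ with the following property. For each $p\in\{0,z,\infty\}$, the function is on $H\cap D_p$ a finite sum of terms $x^r(\log x)^k\psi_{r,k}(x)$, where $\psi_{r,k}$ is holomorphic on $D_p$ and meromorphic at $p$.

Take the $r$ distinct modulo $\Z$. The $\psi_{r,k}$ can then be recovered one after another by applying polynomials in the monodromy around $p$. So they are unique, and it suffices to check the property near $p$. Expanding them gives injective ring homomorphisms $\iota_0$, $\iota_z$, $\iota_\infty$ from $\cO$ to formal series, which commute with differentiation. In particular, an identity between expansions of elements of $\cO$ at one of the three points implies the corresponding identity at the other two. We call this \emph{transferring} the identity.

\begin{defn}
A functional $\lambda\in T^*$ is \emph{admissible} if for all $u\in V$ and $w\in T$ there is $\Phi_\lambda(u,w)\in\cO$ with
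\[
\iota_p\Phi_\lambda(u,w)=\langle\lambda,Y_p(u,x)w\rangle\qquad(p=0,z).
\]
We then define formal series with coefficients in $T^*$ by
\[
\langle\lambda Y_\infty(u,x),w\rangle=\iota_\infty\Phi_\lambda(u,w),\qquad
Y_{P(z)}(u,x)\lambda=\lambda Y_\infty\bigl(e^{xL(1)}(-x^{-2})^{L(0)}u,x^{-1}\bigr).
\]
We let $\cK$ be the space of admissible $\lambda$ such that, for each $u$, the real parts of the exponents of $\lambda Y_\infty(u,x)$ are bounded above.
\end{defn}

Admissibility is the case $l=1$ of compatibility, with $\Phi_\lambda=f_1$, and $Y_{P(z)}$ is the vertex operator map of \cite{DH}. Call a linear map $\phi\colon E\to\cO$ \emph{equivariant} if counterclockwise continuation along a circle in $D_0$, $D_z$, $D_\infty$ turns $\phi(u)$ into $\phi(g_2^{-1}u)$, $\phi(g_1^{-1}u)$, $\phi((g_1g_2)^{-1}u)$, respectively.

\begin{lem}\label{one}
Let $\lambda$ be admissible.
\begin{enumerate}[label=\rm(\alph*)]
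\item $\Phi_\lambda(\mathbf1,w)=\langle\lambda,w\rangle$ and $\Phi_\lambda(L(-1)u,w)=\frac d{dt}\Phi_\lambda(u,w)$.
\item The map $u\mapsto\Phi_\lambda(u,w)$ is equivariant on each $E$.
\item The coefficient of $x^{-2}$ in $\lambda Y_\infty(\omega,x)$ is $\lambda L$.
\item If $\lambda$ is a finite sum of homogeneous functionals, its components are admissible. If $\lambda$ has weight $n$, the coefficient of $x^r(\log x)^k$ in $\lambda Y_\infty(u,x)$ has weight $n-\wt u-r$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds for the expansions at $0$. In (b), the rules at $0$ and $z$ are the equivariance of $W_2$ and $W_1$. A large counterclockwise circle based in $H$ is homotopic to the loop around $z$ followed by the loop around $0$, so it replaces $u$ by $g_2^{-1}g_1^{-1}u$. By (b), the function $t\Phi_\lambda(\omega,w)$ is rational. The sum of its residues at $0$ and $z$ is $\langle\lambda,Lw\rangle$, which proves (c).

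By \eqref{comm}, $[L,Y_p(u,x)]=((x+p)\frac d{dx}+\wt u)Y_p(u,x)$ for $p=0,z$. Hence $\lambda L$ is admissible, with
\[
\Phi_{\lambda L}(u,w)=\Phi_\lambda(u,Lw)+\bigl(t\tfrac d{dt}+\wt u\bigr)\Phi_\lambda(u,w).
\]
The homogeneous components of $\lambda$ are obtained by applying polynomials in $L$, so they are admissible. If $\lambda(L-n)^j=0$, expansion at $\infty$ shows that $(L+x\frac d{dx}+\wt u-n)^j$ annihilates $\lambda Y_\infty(u,x)$. Since $x\frac d{dx}-r$ is nilpotent on the terms with exponent $r$, this proves (d).
\end{proof}

\noindent\textbf{$P(z)$-local-grading-restriction condition.}
The admissible functional $\lambda$ is a finite sum of homogeneous functionals. The smallest subspace $W_\lambda$ that contains $\lambda$ and is stable under the coefficients of $Y_{P(z)}$, or equivalently of $Y_\infty$, is grading restricted.

\medskip
We write $\LGR$ for the set of such $\lambda$. (In \cite{DH} the condition is imposed on a different space containing $\COMP$, which does not affect $\COMP\cap\LGR$.) By Lemma~\ref{one}(d), the lower bound on the weights of $W_\lambda$ gives
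\begin{equation}\label{LK}
\LGR\subset\cK .
\end{equation}
This uses only one application of $Y_\infty$ to $\lambda$. Proposition~\ref{inv} will show that repeated applications are then defined.

The next result is the main step. For $u_1,\dots,u_l\in E$, put $\Delta=\prod_{i<j}(x_i-x_j)^M$.

\begin{prop}\label{sep}
Let $\lambda\in\cK$, $u_1,\dots,u_l\in E$ and $w\in T$. There is a unique element $F$ of the algebraic tensor power $\cO^{\otimes l}$ such that
\begin{equation}\label{F0}
\iota_0^{\otimes l}F=\Delta\,\langle\lambda,Y_0(u_1,x_1)\cdots Y_0(u_l,x_l)w\rangle .
\end{equation}
It lies in $S^{\otimes l}$ for a finite-dimensional subspace $S\subset\cO$ stable under monodromy. The real parts of the exponents of $\iota_\infty S$ have an upper bound independent of $w$.
\end{prop}

\begin{proof}
Uniqueness holds because $\iota_0$ is injective. We may assume that $w=w_1\otimes w_2$. Let $R$ be the right-hand side of \eqref{F0}. By \eqref{loc}, the operators in $R$ can be permuted freely.

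Fix $i$ and a monomial $\mathfrak m$ in the $x_j$ and $\log x_j$ with $j\ne i$. Move $Y_0(u_i,x_i)$ to the left end. The coefficient of $\mathfrak m$ in $R$ is then seen to be $\iota_0\phi(u_i)$, where
\[
\phi(u)=\sum_{k=0}^{(l-1)M}t^k\,\Phi_\lambda(u,w_1\otimes w^{(k)})\qquad(u\in E)
\]
for some $w^{(k)}\in W_2$. This remains true, with the same $w^{(k)}$, when $u_i$ is replaced by any $u\in E$.

The map $\phi$ is equivariant. Its exponents at $z$ are bounded below in terms of $E$ and $w_1$. Its exponents at $\infty$ are bounded above in terms of $E$, $l$ and $\lambda$, because $\lambda\in\cK$. Moving $Y_0(u,x_i)$ to the right end instead, we see that its exponents at $0$ are bounded below in terms of $E$ and $w_2$. None of these bounds depends on $i$ or $\mathfrak m$. By Lemma~\ref{fin}, the values of all equivariant maps obeying these bounds span a finite-dimensional space $S$, which is stable under monodromy.

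Thus, for each $i$, every coefficient of $R$ in the other variables lies in $\iota_0S$. Choose a basis $\sigma_1,\dots,\sigma_d$ of $\iota_0S$ and monomials $m_1,\dots,m_d$ such that the coefficient of $m_b$ in $\sigma_a$ is $\delta_{ab}$. Then $R=\sum_a\sigma_a(x_1)R_a$, where $R_a$ is the coefficient of $m_a(x_1)$ in $R$. Each $R_a$ has the same property as $R$ in the remaining variables. By induction, $R\in(\iota_0S)^{\otimes l}$.
\end{proof}

We can now transfer \eqref{F0} in one variable at a time. Indeed, take a coefficient in all variables but the one in the operator next to $\lambda$. Since $\Delta$ is a polynomial, the right-hand side becomes the expansion of a finite sum of functions $t^k\Phi_\lambda(\cdot,\cdot)$. The left-hand side becomes the expansion of an element of $S$.

\begin{prop}\label{inv}
The space $\cK$ is stable under the coefficients of $Y_\infty$. In the notation of Proposition~{\rm\ref{sep}},
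\begin{equation}\label{Finf}
\iota_\infty^{\otimes l}F=\Delta\,\langle\lambda Y_\infty(u_1,x_1)\cdots Y_\infty(u_l,x_l),w\rangle .
\end{equation}
\end{prop}

\begin{proof}
First take $l=2$, $u_1=u$ and $u_2=v$. We claim that
\begin{equation}\label{mixed}
(\iota_\infty\otimes\iota_p)F=(x_1-p-x_2)^M\langle\lambda Y_\infty(u,x_1),Y_p(v,x_2)w\rangle\qquad(p=0,z).
\end{equation}
For $p=0$, transfer the first variable in \eqref{F0} to $\infty$. For $p=z$, interchange the two operators in \eqref{F0} and transfer the second variable to $z$. This gives
\[
(\iota_0\otimes\iota_z)F=(x_1-z-x_2)^M\langle\lambda,Y_z(v,x_2)Y_0(u,x_1)w\rangle .
\]
Since $Y_z$ and $Y_0$ commute, we can now transfer the first variable to $\infty$, and \eqref{mixed} follows.

Let $\Psi=(x_1-t)^{-M}(\iota_\infty\otimes1)F$, where the first factor is expanded in decreasing powers of $x_1$. This is a formal series in $x_1$ with coefficients in $\cO$. The exponents of $\lambda Y_\infty(u,x_1)$ are bounded above, so we may cancel the polynomial in \eqref{mixed} and obtain
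\[
\iota_p\Psi=\langle\lambda Y_\infty(u,x_1),Y_p(v,x_2)w\rangle\qquad(p=0,z).
\]
Hence each coefficient $\mu$ of $\lambda Y_\infty(u,x_1)$ is admissible, and $\Phi_\mu(v,w)$ is the corresponding coefficient of $\Psi$. This coefficient lies in $\sum_{k\le k_0}t^kS$ with $k_0$ independent of $w$. So $\mu\in\cK$.

For general $l$, transfer the variables $x_1,\dots,x_l$ of \eqref{F0} to $\infty$ in this order. At each step the functionals to the left of the operator being moved lie in $\cK$, by what we have just proved. The result is \eqref{Finf}.
\end{proof}

\begin{cor}\label{an}
Let $\lambda\in\cK$ and $f=F/\prod_{i<j}(t_i-t_j)^M$. The series
\[
\langle\lambda,Y_0(u_1,t_1)\cdots Y_0(u_l,t_l)w\rangle\quad\text{and}\quad
\langle\lambda Y_\infty(u_1,t_1)\cdots Y_\infty(u_l,t_l),w\rangle
\]
converge absolutely to $f$ for $|z|>|t_1|>\dots>|t_l|>0$ and for $|t_1|>\dots>|t_l|>|z|$, respectively. The product of $f$ with any polynomial has regular singularities. In particular, $\cK\subset\COMP$.
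\end{cor}

\begin{proof}
The first series is truncated below successively in $t_l,\dots,t_1$. The second is truncated above successively in $t_1,\dots,t_l$. So we may multiply \eqref{F0} and \eqref{Finf} by the expansion of $\Delta^{-1}$ for $|x_1|>\dots>|x_l|$. This expansion converges absolutely, and so do those of $F$, which is a finite sum of products of elements of $\cO$.

All branches of $F$ lie in $S^{\otimes l}$. Let $q$ be a polynomial. On a product of small punctured discs, each branch of $qf$ is therefore a sum of finitely many fixed monomials $\prod_ix_i^{r_i}(\log x_i)^{k_i}$ with coefficients meromorphic on the full polydisc. If $qf$ is analytic on the punctured product, then so are these coefficients, since the monodromy separates them. They then have poles only on the coordinate hyperplanes, so each is a power series divided by a monomial.
\end{proof}

\section{The tensor product}\label{sec4}

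We first describe intertwining maps in terms of one variable.

\begin{prop}\label{map}
Let $U$ be a grading-restricted $g_1g_2$-twisted module. A linear map $I\colon T\to\overline U$ is a twisted $P(z)$-intertwining map if and only if, for every $\mu\in U'$, the functional $\lambda_{I,\mu}=\mu\circ I$ is admissible and
\begin{equation}\label{int}
\langle\lambda_{I,\mu}Y_\infty(u,x),w\rangle=\langle\mu,Y(u,x)I(w)\rangle\qquad(u\in V,\ w\in T).
\end{equation}
\end{prop}

\begin{proof}
For $s\in\C$ and $w=w_1\otimes w_2$, write
\[
u^s=e^{-sL(0)}u,\qquad w^s=e^{-sL(0)}w_1\otimes e^{-sL(0)}w_2,\qquad \mu^s=\mu\circ e^{sL(0)}.
\]
By \eqref{conj}, the only possible intertwining operator with value $I$ at $z$ is given by
\begin{equation}\label{scale}
\langle\mu,\Y(w_1,x)w_2\rangle=\langle\mu^s,I(w^s)\rangle,\qquad s=\log x-\log z .
\end{equation}
Put $s=\log z_2-\log z$ and $t=e^{-s}z_1$. By \eqref{conj} for the three modules, the series in Definition~\ref{io}(2) are
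\begin{equation}\label{three}
\langle\mu^s,Y(u^s,t)I(w^s)\rangle,\qquad
\langle\mu^s,I(Y_0(u^s,t)w^s)\rangle,\qquad
\langle\mu^s,I(Y_z(u^s,t-z)w^s)\rangle .
\end{equation}
Here the logarithms of $t$ and $t-z$ are $\log z_1-s$ and $\log(z_1-z_2)-s$. Let
\[
B=\{(z_1,z_2)\mid\pi<\arg z_2<2\pi,\ \Im(z_1/z_2)<0\}\subset\cM_0^2 .
\]
On $B$ we have $t\in H$, and these logarithms are the ones chosen on $H$. Moreover, on $B$ each inequality on arguments in Definition~\ref{io}(2) follows from the corresponding inequality on absolute values.

Suppose that $\Y$ is a twisted intertwining operator, and fix $z_2$ with $\pi<\arg z_2<2\pi$. Duality says that the series \eqref{three} converge on $D_\infty$, $D_0$, $D_z$, and that on $H$ they represent one multivalued function on $X$. This function lies in $\cO$ by \eqref{frame} and lower boundedness. As $\mu^s$, $u^s$ and $w^s$ are arbitrary, we obtain admissibility and \eqref{int}.

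Conversely, assume admissibility and \eqref{int}. We check the four conditions of Definition~\ref{io}. Condition (1) holds because $U$ is lower bounded.

The variables $(t,z_2)$ identify $\cM^2$ with $X\times\C^\times$. The function $\Phi_{\lambda_{I,\mu^s}}(u^s,w^s)(t)$ is a finite sum of elements of $\cO$ multiplied by entire functions of $s$. So it is a multivalued analytic function on $\cM^2$. Let $f^e$ be the branch given on $B$ by this formula. The series \eqref{three} are its three expansions. They converge absolutely on the required domains, and their sums equal $f^e$ on $B$. Each of the three regions on which (2) requires equality is connected in $\cM_0^2$ and meets $B$. So (2) follows from the identity theorem.

With $s=\log z_{l+1}-\log z$ and $t_i=e^{-s}z_i$, the series in (3) is
\[
\langle\lambda_{I,\mu^s}Y_\infty(u_1^s,t_1)\cdots Y_\infty(u_l^s,t_l),w^s\rangle .
\]
By \eqref{int} and the lower boundedness of $U$, every $\lambda_{I,\mu}$ lies in $\cK$. So this series is a finite sum of series covered by Corollary~\ref{an}, multiplied by entire functions of $s$. This gives (3).

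Finally, \eqref{int} for $u=\omega$ and Lemma~\ref{one}(c) give $L(0)I=IL$. Differentiating \eqref{scale}, we get
\[
x\tfrac d{dx}\langle\mu,\Y(w_1,x)w_2\rangle=z\langle\mu^s,I((L(-1)\otimes1)w^s)\rangle=x\langle\mu,\Y(L(-1)w_1,x)w_2\rangle ,
\]
which is (4).
\end{proof}

The first half of this proof does not use condition (3) of Definition~\ref{io}. So for grading-restricted $U$, that condition follows from the other three.

\begin{prop}\label{mod}
Let $W\subset T^*$ be a graded, grading-restricted space of admissible functionals that is stable under the coefficients of $Y_\infty$. Then $(W,Y_{P(z)})$ is a $(g_1g_2)^{-1}$-twisted module. The evaluation map $I\colon T\to W^*=\overline{W'}$ is a twisted $P(z)$-intertwining map, and $\lambda_{I,\lambda}=\lambda$ for $\lambda\in W$.
\end{prop}

\begin{proof}
By \eqref{LK}, $W\subset\cK$. By Lemma~\ref{one}(d), the coefficients of $Y_\infty(u,x)$ are homogeneous operators on $W$. Let $Y(u,x)$ be the transpose of $Y_\infty(u,x)$, acting on $U=W'$. Lemma~\ref{one} gives all the axioms of a $g_1g_2$-twisted module for $U$ except duality, and it gives the hypotheses of Lemma~\ref{formal}. It remains to check \eqref{loc} and \eqref{prod} for $Y_\infty$.

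Let $\lambda\in W$ and $w\in T$, and let $F\in\cO\otimes\cO$ be as in Proposition~\ref{sep} for $u,v\in E$. By \eqref{loc} for $W_2$, interchanging $u$ and $v$ interchanges the two variables of $F$. So \eqref{Finf} gives \eqref{loc} for $Y_\infty$. Next,
\[
\tfrac1{k!}(\partial_1^kF)(t,t)=\Phi_\lambda(u_{M-1-k}v,w),
\]
because both sides lie in $\cO$ and have the same expansion at $0$, by \eqref{prod} for $W_2$. Expanding at $\infty$ gives \eqref{prod} for $Y_\infty$.

Thus $U$ is a $g_1g_2$-twisted module, and $(W,Y_{P(z)})$ is its contragredient. The map $I$ satisfies $\lambda_{I,\lambda}=\lambda$ and \eqref{int} by construction, so Proposition~\ref{map} applies.
\end{proof}

\begin{thm}\label{equiv}
For $\lambda\in(W_1\otimes W_2)^*$, the following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $\lambda\in\COMP\cap\LGR$.
\item $\lambda$ is admissible and satisfies the $P(z)$-local-grading-restriction condition.
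\item $\lambda=\lambda_{I,\mu}$ for a twisted $P(z)$-intertwining map $I$ whose target $U$ is grading restricted, and some $\mu\in U'$.
\end{enumerate}
When they hold, $W_\lambda$ is a grading-restricted $(g_1g_2)^{-1}$-twisted module contained in $\COMP$.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Assume (b). Then $W_\lambda\subset\cK\subset\COMP$ by \eqref{LK}, Proposition~\ref{inv} and Corollary~\ref{an}. This gives (a). Proposition~\ref{mod} for $W_\lambda$ gives (c) and the last assertion.

Assume (c). By Proposition~\ref{map}, the map $\mu\mapsto\lambda_{I,\mu}$ takes $U'$ to admissible functionals and carries the vertex operators of $U'$ to $Y_{P(z)}$. In particular, it preserves weights. Its image is therefore grading restricted and contains $W_\lambda$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Part (1) is contained in Theorem~\ref{equiv}. For part (2), recall that the objects of $\cC$ are grading restricted. An element of $W_1\hboxtr_{P(z)}W_2$ is a finite sum of functionals $\lambda_{I,\mu}$. Taking the direct sum of their targets, we see that it satisfies (c), and hence lies in $\COMP\cap\LGR$.

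Conversely, let $\lambda\in\COMP\cap\LGR$. By hypothesis, $\lambda$ lies in a module $W\subset\COMP$ with $W'$ in $\cC$. Then $W$ is grading restricted. Proposition~\ref{mod} gives a twisted $P(z)$-intertwining map $I$ with target $W'$ such that $\lambda=\lambda_{I,\lambda}$. So $\lambda\in W_1\hboxtr_{P(z)}W_2$.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~{\rm\ref{main}(2)}, let $W=\COMP\cap\LGR$ and let $I$ be the evaluation map. Then $(W',I)$ is a $P(z)$-tensor product in $\cC$. That is, every twisted $P(z)$-intertwining map $J$ with target $U$ in $\cC$ equals $\bar\eta\circ I$ for a unique module map $\eta\colon W'\to U$.
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Assumption~\ref{assum}, $W'$ is in $\cC$. By Proposition~\ref{mod}, $I$ is a twisted $P(z)$-intertwining map. The equation $J=\bar\eta\circ I$ says that $\eta$ is the transpose of $U'\to W$, $\mu\mapsto\lambda_{J,\mu}$, which is a module map by \eqref{int}.
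\end{proof}

\begin{rema}\label{cats}
If $\cC$ consists of all grading-restricted twisted modules without group actions, then the hypothesis of Theorem~\ref{main}(2) holds with $W=W_\lambda$.

Now let $\cC$ consist of all grading-restricted twisted modules with $G$-actions, and let it satisfy Assumption~\ref{assum}. In \cite{DH}, a $G$-action on a $g$-twisted module is a linear action for which $g$ preserves the weights, has Jordan blocks of bounded size, and satisfies $gY(u,x)=Y(gu,x)g$.

Suppose that $G$ is finite, and put $g=g_1g_2$ and $U=W_\lambda'$. Choose representatives $c$, including $1$, of the cosets $\langle g\rangle c$. On $U\otimes\C[G]$, let $G$ act on the second factor, and let $u\in V$ act on $U\otimes g^kc$ by $Y(g^{-k}u,x)$. This is an object of $\cC$ containing $U$. Hence $W_\lambda\subset W_1\hboxtr_{P(z)}W_2$, and the hypothesis holds with $W=W_1\hboxtr_{P(z)}W_2$.

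For infinite $G$ we do not claim this, because the required actions need not exist. For example, suppose that $V$ is simple and that the Jordan blocks of $g$ on $V$ are unbounded. Then no nonzero $g$-twisted module has such an action, since the relation $gY(u,x)g^{-1}=Y(gu,x)$ would bound these blocks.
\end{rema}

\appendix
\section{A finiteness lemma}

\begin{lem}\label{fin}
Fix $E$ and real numbers $N_0$, $N_z$, $N_\infty$. Consider the equivariant maps $\phi\colon E\to\cO$ whose exponents have real parts at least $N_0$ at $0$, at least $N_z$ at $z$, and at most $N_\infty$ at $\infty$. They form a finite-dimensional space.
\end{lem}

\begin{proof}
View $\phi$ as a multivalued function with values in $E^*$. For $p=0,z,\infty$, choose an operator $A_p$ on $E$ such that $e^{2\pi\mathrm iA_p}$ equals $g_2$, $g_1$, $g_1g_2$, respectively. Then $\phi\circ x^{A_p}$ is single valued on $D_p$, with a pole of bounded order at $p$. After adding a fixed integer to $A_p$, we may assume that it is holomorphic at $p$ for every $\phi$. At these three points, orders of vanishing will refer to $\phi\circ x^{A_p}$.

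Choose $\phi_1,\dots,\phi_r$ in our space with $\Omega=\phi_1\wedge\dots\wedge\phi_r\not\equiv0$ and $r$ maximal. Every $\phi$ can be written uniquely as $\sum_ic_i\phi_i$ with meromorphic coefficients $c_i$. These are single valued on $X$, because $\phi$ and the $\phi_i$ have the same monodromy. By Cramer's rule,
\[
c_i\,\Omega=\phi_1\wedge\dots\wedge\phi_{i-1}\wedge\phi\wedge\phi_{i+1}\wedge\dots\wedge\phi_r .
\]
So at each point of the Riemann sphere, $c_i$ has at most a pole, of order bounded by the order of vanishing of $\Omega$. That order does not depend on the branch, and by compactness it is zero at all but finitely many points. Hence the $c_i$ lie in a fixed finite-dimensional space of rational functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} B.~Bakalov, Twisted logarithmic modules of vertex algebras, \emph{Comm. Math. Phys.} \textbf{345} (2016), 355--383.

\bibitem{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math., Vol.~163, Springer, Berlin, 1970.

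\bibitem{Du} J.~Du, Branched covers of Riemann sphere and some identities for twisted intertwining operators in nonabelian orbifold CFT, arXiv:2612.04320.

\bibitem{DH} J.~Du and Y.-Z.~Huang, Twisted intertwining operators and tensor products of (generalized) twisted modules, \emph{SIGMA} \textbf{22} (2026), 086, arXiv:2501.15003.

\bibitem{FS} E.~Frenkel and M.~Szczesny, Twisted modules over vertex algebras on algebraic curves, \emph{Adv. Math.} \textbf{187} (2004), 195--227.

\bibitem{FHL} I.B.~Frenkel, Y.-Z.~Huang and J.~Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} \textbf{104} (1993), no.~494.

\bibitem{GZ} B.~Gui and H.~Zhang, Analytic conformal blocks of $C_2$-cofinite vertex operator algebras~I: Propagation and dual fusion products, arXiv:2305.10180.

\bibitem{H1} Y.-Z.~Huang, Generalized twisted modules associated to general automorphisms of a vertex operator algebra, \emph{Comm. Math. Phys.} \textbf{298} (2010), 265--292.

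\bibitem{H2} Y.-Z.~Huang, Intertwining operators among twisted modules associated to not-necessarily-commuting automorphisms, \emph{J. Algebra} \textbf{493} (2018), 346--380.

\bibitem{HL} Y.-Z.~Huang and J.~Lepowsky, A theory of tensor products for module categories for a vertex operator algebra,~III, \emph{J. Pure Appl. Algebra} \textbf{100} (1995), 141--171.

\bibitem{HLZ2} Y.-Z.~Huang, J.~Lepowsky and L.~Zhang, Logarithmic tensor category theory,~II, arXiv:1012.4196.

\bibitem{HLZ4} Y.-Z.~Huang, J.~Lepowsky and L.~Zhang, Logarithmic tensor category theory,~IV, arXiv:1012.4198.

\bibitem{HY} Y.-Z.~Huang and J.~Yang, Associative algebras for (logarithmic) twisted modules for a vertex operator algebra, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 3747--3786.

\bibitem{Li} H.~Li, Regular representations and Huang--Lepowsky's tensor functors for vertex operator algebras, arXiv:math/0103090.

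\bibitem{Tan} D.~Tan, Differential equations for twisted intertwining operators in abelian orbifold conformal field theory, arXiv:2611.16391.

\bibitem{Xu} S.~Xu, $G$-crossed braided tensor categories of twisted modules, arXiv:2610.29130.

\end{thebibliography}

\end{document}
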